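\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\cur}{\mathcal{R}}
\newcommand{\ii}{\sqrt{-1}}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\centerline{\bf A SHORT PROOF OF THE ESTIMATES}
\centerline{\bf FOR THE SYMPLECTIC CALABI-YAU EQUATION}

\bigskip\bigskip

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} Tosatti, Weinkove and Yau proved that, in the presence of a taming symplectic form, a solution of the Calabi-Yau equation is controlled to all orders by one integral of its potential. We give a short proof, in every dimension, based on an elliptic system for the unknown metric. The proof needs no separate estimate of the potential, no Moser iteration, no Evans-Krylov theory and no third order computation on the manifold. The same system gives their theorem under a curvature condition.

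\section{Introduction}

Yau's solution \cite{Ya} of the Calabi conjecture \cite{Ca1} allows one to prescribe the volume form of a K\"ahler metric within its cohomology class. On a compact K\"ahler manifold $(M,\omega)$ of complex dimension $n$, every volume form $\sigma$ of total mass $\int_M\omega^n$ arises from exactly one K\"ahler form $\ti\omega\in[\omega]$ through the \emph{Calabi-Yau equation}
\begin{equation}\label{CY}
\ti\omega^n=\sigma .
\end{equation}

Donaldson \cite{D} proposed to study (\ref{CY}) for non-integrable almost complex structures, with a view to symplectic four-manifolds. Weinkove \cite{We} showed, for an almost-K\"ahler background in dimension four, that a solution is controlled by the oscillation of a scalar potential. Tosatti, Weinkove and Yau \cite{TWY} then allowed a taming background and any dimension, and replaced the oscillation by an integral. The aim of this paper is a short, self-contained proof of their theorem.

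We first fix some terminology. Manifolds called compact are connected and have no boundary, and all data are smooth. A symplectic form $\Omega$ \emph{tames} an almost complex structure $J$ if $\Omega(X,JX)>0$ whenever $X\ne0$. It then determines the almost-Hermitian metric
$$g(X,Y)=\tfrac12\bigl(\Omega(X,JY)+\Omega(Y,JX)\bigr).$$
A taming symplectic form $\ti\omega$ of type $(1,1)$ is \emph{almost-K\"ahler}. We denote its metric by $\ti g$ and the Laplace-Beltrami operator of $\ti g$ by $\ti\Delta$.

The problem raised in \cite{D} is the following.

\begin{conjecture}\label{conj}
Suppose that $\Omega$ tames $J$ on a compact four-manifold. Then the almost-K\"ahler solutions $\ti\omega\in[\Omega]$ of (\ref{CY}) are bounded in $C^\infty$ in terms of $\Omega$, $J$ and $\sigma$ alone.
\end{conjecture}

One motivation was Donaldson's tamed-to-compatible conjecture, a proof of which has recently been announced \cite{OA}. As far as we know, Conjecture \ref{conj} itself is open; see \cite{To} for a recent estimate in this direction.

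For an almost-K\"ahler form $\ti\omega\in[\Omega]$ on a compact $2n$-manifold, the \emph{potential} $\varphi$ is the solution of
\begin{equation}\label{phi}
\frac1{2n}\ti\Delta\varphi=1-\frac{\ti\omega^{n-1}\wedge\Omega}{\ti\omega^n},\qquad \sup_M\varphi=0 .
\end{equation}
It exists because the right side has mean zero with respect to $\ti\omega^n$. The main theorem of \cite{TWY} reads as follows.

\begin{main}\label{thm1}
Suppose that the symplectic form $\Omega$ tames $J$ on a compact $2n$-manifold $M$, and fix $\alpha>0$ and a volume form $\sigma$ with $\int_M\sigma=\int_M\Omega^n$. Every almost-K\"ahler solution $\ti\omega\in[\Omega]$ of (\ref{CY}) satisfies
$$\ti g\ge C_0^{-1}g,\qquad \|\ti\omega\|_{C^k(g)}\le C_k\quad(k=0,1,2,\dots),$$
where $C_k$ depends only on $k$, $\Omega$, $J$, $\sigma$, $\alpha$ and an upper bound for
$$I_\alpha(\varphi)=\int_Me^{-\alpha\varphi}\,\Omega^n .$$
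\end{main}

\begin{remark}\label{rem}\
\begin{enumerate}
\item The proof allows $I_\alpha(\varphi)$ to be replaced by $\int_M\chi(-\varphi)\Omega^n$, for any increasing $\chi\ge0$ tending to infinity. This improvement is due to Tosatti and Weinkove \cite{TW}; see also Guo and Phong \cite{GP} for $\chi(t)=t$.
\item The $(3,0)$ part of $d\ti\omega$ is never used. So the bounds hold equally for \emph{quasi-K\"ahler} solutions, for which only $(d\ti\omega)^{(2,1)}=0$ is assumed. In that case the constant $1$ in (\ref{phi}) is replaced by the mean value of $\ti\omega^{n-1}\wedge\Omega/\ti\omega^n$, and the bounds depend on this number too. In \cite{TWY} such an extension is noted for part of the estimates.
\item The constants are uniform when $(\Omega,J,\sigma)$ ranges over a compact family in $C^\infty$, as a continuity method requires. Our bound for $\ti g$ is explicit, but the bound for its first derivatives is obtained by compactness.
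\end{enumerate}
\end{remark}

The second theorem of \cite{TWY} removes the integral under a curvature assumption. Let $R$ be the curvature of the canonical connection of $(g,J)$ and $N$ the Nijenhuis tensor, normalized as in section 2, and put
$$\cur_{i\ov jk\ov l}=R^j_{ik\ov l}+4N^r_{\ov l\,\ov j}\ov{N^i_{\ov r\,\ov k}} .$$
The condition $\cur\ge0$ means that $\cur_{i\ov jk\ov l}X^i\ov{X^j}Y^k\ov{Y^l}\ge0$ for any two $(1,0)$ vectors $X,Y$.

\begin{main}\label{thm2}
If $\cur\ge0$, the constants $C_k$ of Theorem \ref{thm1} can be chosen to depend only on $k$, $\Omega$, $J$ and $\sigma$.
\end{main}

The known proofs of Theorem \ref{thm1} have four stages. First, the curvature identities of the canonical connection of $\ti g$ and the maximum principle give $\mathrm{tr}_g\ti g\le Ce^{A(\varphi-\inf\varphi)}$ \cite{TWY}. Second, $\inf\varphi$ is bounded, by Moser iteration \cite{TWY}, by an auxiliary Monge-Amp\`ere equation \cite{GP}, or most simply by an Aleksandrov-Bakelman-Pucci (ABP) argument of Sz\'ekelyhidi presented in \cite{TW}. Third, a modulus of continuity for $\ti g$ comes from a long third order computation \cite{TWY} or from Evans-Krylov theory \cite{We,TWWY}. Fourth, one bootstraps a coupled system for $\varphi$ and an auxiliary $1$-form obtained from Hodge theory.

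Our starting point is that $\ti g$ itself satisfies a diagonal elliptic system (Lemma \ref{system}). To derive it we commute one pair of derivatives of the fixed connection; neither the curvature of $\ti g$ nor the Nijenhuis tensor enters. The trace of the system is the formula of \cite[Lemma 3.3]{TWY}, but keeping the whole system is what shortens the rest. It replaces the fourth stage by linear interior estimates. It also gives the compactness needed to replace the third stage by a rescaling, after which Calabi's computation is needed only for a Ricci-flat K\"ahler metric on $\mathbb C^n$, where it has no error terms. Finally, the first two stages become a single step if the ABP argument is applied to Yau's test function $\log\mathrm{tr}_g\ti g-A\varphi$ instead of $\varphi$.

Several of the techniques are borrowed. The ABP argument is modeled on \cite{Bl,Sz,TW} and is phrased with sliding paraboloids as in \cite{Sa}; the ABP estimate was applied to a test function for the gradient in \cite{GPT}. Rescaling to a Liouville theorem was used for K\"ahler metrics in \cite{CW,HT}. Our Lemma \ref{liouville} is a special case of the Liouville theorem of \cite{RS}, and we prove it with Calabi's identity \cite{Ca2,Ya} in the form given in \cite{PSS}.

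Section 2 derives the system. Section 3 bounds $\ti g$, section 4 bounds its derivatives, and section 5 deduces Theorem \ref{thm1}. Section 6, which is not needed for Theorem \ref{thm1}, proves Theorem \ref{thm2}; the iteration used there is that of \cite{TWY}.

\section{The canonical connection and an elliptic system}

In this section $(M,J,g)$ is almost-Hermitian and $\ti\omega$ is almost-K\"ahler. Apart from Lemma \ref{lap} and (\ref{Lphi}), everything is local.

\subsection{The canonical connection}

For vector fields $X,Y,Z$ of type $(1,0)$, define
$$\nabla_{\ov X}Y=[\ov X,Y]^{(1,0)},\qquad g(\nabla_XY,\ov Z)=Xg(Y,\ov Z)-g\bigl(Y,\ov{\nabla_{\ov X}Z}\bigr),$$
and extend by conjugation. This is the \emph{canonical connection} (see \cite{Ga}). By construction $\nabla g=0$, $\nabla J=0$, and the torsion $T$ satisfies $T(X,\ov Y)=0$.

Let $e_1,\dots,e_n$ be a local $g$-unitary frame of $(1,0)$ vectors, with dual coframe $\theta^1,\dots,\theta^n$. Summing over repeated indices, we write
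$$T(e_k,e_i)=T^m_{ki}e_m+2\ov{N^m_{\ov k\,\ov i}}\,\ov{e_m},\qquad R(e_k,\ov{e_l})e_i=R^m_{ik\ov l}e_m,$$
where $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. These normalizations of $N$ and $R$ agree with those of \cite{TWY}. Expressions such as $\nabla_i\nabla_{\ov l}\tau$ denote components of covariant derivatives of a tensor $\tau$. Since $T(e_i,\ov{e_l})=0$, the Ricci identity for mixed derivatives has no torsion term:
\begin{equation}\label{ricci}
\nabla_i\nabla_{\ov l}\tau-\nabla_{\ov l}\nabla_i\tau=R(e_i,\ov{e_l})\,\tau .
\end{equation}

Write $\ti\omega=\ii\,h_{i\ov j}\,\theta^i\wedge\ov{\theta^j}$, so that $h_{i\ov j}=\ti g(e_i,\ov{e_j})$, and define $h^{k\ov l}$ by $h^{k\ov l}h_{i\ov l}=\delta^k_i$. When $g$ comes from $\Omega$ we have $\Omega^{(1,1)}=\ii\,\theta^i\wedge\ov{\theta^i}$, and (\ref{CY}) becomes
\begin{equation}\label{det}
\det(h_{i\ov j})=e^F,
\end{equation}
for the fixed function $F$ given by $\sigma=e^F(\Omega^{(1,1)})^n$. From now on we assume (\ref{det}). Let $\lambda_1,\dots,\lambda_n>0$ be the eigenvalues of $(h_{i\ov j})$, and set
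$$u=\sum_i\lambda_i,\qquad v=\sum_i\lambda_i^{-1}.$$
Then
\begin{equation}\label{eig}
v^{-1}\le\lambda_i\le e^Fv^{n-1},\qquad e^Fu^{1-n}\le\lambda_i\le u .
\end{equation}
In particular, an upper bound for either $u$ or $v$ makes $\ti g$ and $g$ uniformly equivalent.

\subsection{The Laplacian}

For a function $f$, put $Lf=h^{k\ov l}\nabla_{\ov l}\nabla_kf$. By (\ref{ricci}) this is a real operator. In real coordinates, with $\Gamma^c_{ab}$ the coefficients of $\nabla$,
\begin{equation}\label{Lcoord}
Lf=\tfrac12\,\ti g^{ab}\bigl(\partial_a\partial_bf-\Gamma^c_{ab}\partial_cf\bigr).
\end{equation}

\begin{lemma}\label{lap}
If $M$ is compact, then $\ti\Delta=2L$.
\end{lemma}

\begin{proof}
Every $2$-form $\eta$ satisfies
\begin{equation}\label{wedge}
n\,\eta\wedge\ti\omega^{n-1}=-\ii\,h^{k\ov l}\eta(e_k,\ov{e_l})\,\ti\omega^n .
\end{equation}
Take $\eta=\ii\,d(\psi\,\ov\partial f)$ for real functions $\psi$ and $f$. Since $T(e_k,\ov{e_l})=0$, we have $(d\ov\partial f)(e_k,\ov{e_l})=\nabla_k\nabla_{\ov l}f$. So the right side of (\ref{wedge}) equals $(\psi Lf+h^{k\ov l}\nabla_k\psi\nabla_{\ov l}f)\,\ti\omega^n$. The left side is exact, because $d(\ti\omega^{n-1})=0$. Integrating and taking real parts gives
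$$2\int_M\psi\,Lf\,\ti\omega^n=-\int_M\langle d\psi,df\rangle_{\ti g}\,\ti\omega^n$$
for every $\psi$, which proves the lemma.
\end{proof}

For reasons of type, $d(\ti\omega^{n-1})=0$ also holds when $\ti\omega$ is quasi-K\"ahler. By Lemma \ref{lap}, and (\ref{wedge}) with $\eta=\Omega$, the definition (\ref{phi}) of the potential reads
\begin{equation}\label{Lphi}
L\varphi=n-v,\qquad\sup_M\varphi=0 .
\end{equation}

\subsection{An elliptic system for $\ti g$}

\begin{lemma}\label{system}
We have
\begin{equation}\label{sys}
h^{k\ov l}\nabla_{\ov l}\nabla_kh_{i\ov j}=h^{k\ov l}h^{m\ov q}\,\nabla_kh_{i\ov q}\,\nabla_{\ov l}h_{m\ov j}+h^{k\ov l}G^m_{ik\ov l}h_{m\ov j}+E_{i\ov j},
\end{equation}
where the tensors
$$G^m_{ik\ov l}=R^m_{ki\ov l}-\nabla_{\ov l}T^m_{ki},\qquad E_{i\ov j}=\nabla_i\bigl(\nabla_{\ov j}F-\ov{T^k_{kj}}\bigr)-R^j_{li\ov l}$$
depend only on $g$, $J$ and $F$.
\end{lemma}

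\begin{proof}
The value $d\ti\omega(X,Y,Z)$ is the cyclic sum of $(\nabla_X\ti\omega)(Y,Z)+\ti\omega(T(X,Y),Z)$. Take $(X,Y,Z)=(e_k,e_i,\ov{e_j})$. As $\ti\omega$ has type $(1,1)$, the $N$ part of the torsion does not contribute, and $d\ti\omega=0$ gives
\begin{equation}\label{closed}
\nabla_kh_{i\ov j}=\nabla_ih_{k\ov j}-T^m_{ki}h_{m\ov j}.
\end{equation}
Contract this with $h^{k\ov j}$, use $h^{k\ov j}\nabla_ih_{k\ov j}=\nabla_iF$, and conjugate. After renaming indices, the result is
$$h^{k\ov l}\nabla_{\ov l}h_{k\ov j}=\nabla_{\ov j}F-\ov{T^k_{kj}} .$$
Applying $\nabla_i$ yields
\begin{equation}\label{one}
h^{k\ov l}\nabla_i\nabla_{\ov l}h_{k\ov j}=h^{k\ov l}h^{m\ov q}\,\nabla_ih_{k\ov q}\,\nabla_{\ov l}h_{m\ov j}+\nabla_i\bigl(\nabla_{\ov j}F-\ov{T^k_{kj}}\bigr).
\end{equation}
On the other hand, applying $\nabla_{\ov l}$ to (\ref{closed}) and using (\ref{ricci}),
$$\nabla_{\ov l}\nabla_kh_{i\ov j}=\nabla_i\nabla_{\ov l}h_{k\ov j}+R^m_{ki\ov l}h_{m\ov j}-R^j_{mi\ov l}h_{k\ov m}-(\nabla_{\ov l}T^m_{ki})h_{m\ov j}-T^m_{ki}\nabla_{\ov l}h_{m\ov j}.$$
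Contract with $h^{k\ov l}$ and substitute (\ref{one}). The terms without derivatives of $h$ are the last two terms of (\ref{sys}). The others add up to
$$h^{k\ov l}\bigl(h^{m\ov q}\nabla_ih_{k\ov q}-T^m_{ki}\bigr)\nabla_{\ov l}h_{m\ov j},$$
and by (\ref{closed}) the bracket equals $h^{m\ov q}\nabla_kh_{i\ov q}$.
\end{proof}

At a given point, choose the unitary frame so that $h_{i\ov j}=\lambda_i\delta_{ij}$. The trace of (\ref{sys}) is then
\begin{equation}\label{Lu}
Lu=Q+\sum_{i,k}\frac{\lambda_i}{\lambda_k}G^i_{ik\ov k}+\sum_iE_{i\ov i},\qquad\text{where}\quad Q=\sum_{i,k,m}\frac{|\nabla_kh_{i\ov m}|^2}{\lambda_k\lambda_m}.
\end{equation}

\section{Estimate of the metric}

In this section we are in the setting of Theorem \ref{thm1}, and all constants depend only on $g$, $J$ and $F$. We show that $u$ can be large somewhere only if $\varphi$ is very negative on a set of definite size.

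\begin{theorem}\label{C0}
There are positive constants $A$, $C$ and $c_0$ such that the inequality
$$\sup_Mu\le Ce^{-A\varphi(x)}$$
holds for all $x$ in a set of $g$-volume at least $c_0$.
\end{theorem}

We begin with Yau's inequality.

\begin{lemma}\label{logu}
There is a constant $A_1>0$ such that $L\log u\ge-A_1v$.
\end{lemma}

\begin{proof}
Since $uv\ge1$, equation (\ref{Lu}) gives $Lu\ge Q-A_1uv$. In the same frame, the Cauchy-Schwarz inequality gives
$$\sum_k\frac{|\nabla_ku|^2}{\lambda_k}=\sum_k\frac1{\lambda_k}\Bigl|\sum_i\nabla_kh_{i\ov i}\Bigr|^2\le u\sum_{i,k}\frac{|\nabla_kh_{i\ov i}|^2}{\lambda_k\lambda_i}\le uQ .$$
Hence $L\log u\ge(Lu-Q)/u\ge-A_1v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C0}]
By compactness, each point of $M$ is the center of a chart containing the closed unit ball $\ov{B_1}\subset\mathbb R^{2n}$, on which $g$, $g^{-1}$ and the $\Gamma^c_{ab}$ are bounded independently of the point. In such a chart $|\ti g^{ab}|\le Cv$. So by (\ref{Lcoord}) there is a constant $A_2>0$ such that any function $w$ satisfies
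$$Lw\le A_2v-\tfrac12\,\ti g^{ab}(2\delta_{ab}-\partial_a\partial_bw)\qquad\text{wherever }|Dw|\le1 .$$
Here $D$ is the Euclidean derivative. Set
$$A=A_1+A_2+1,\qquad w=\log u-A\varphi .$$
Lemma \ref{logu} and (\ref{Lphi}) give $Lw\ge(A_2+1)v-nA$. Therefore
\begin{equation}\label{key}
v+\tfrac12\,\ti g^{ab}(2\delta_{ab}-\partial_a\partial_bw)\le nA\qquad\text{wherever }|Dw|\le1 .
\end{equation}

Center the chart at a point where $w$ attains its maximum over $M$, and consider the compact set
$$P=\{x\in\ov{B_1}:\ w(x)\ge w(0)-1,\ \ |Dw(x)|\le1,\ \ D^2w(x)\le2I\}.$$
On $P$, both terms on the left of (\ref{key}) are nonnegative, so both are bounded. The bound on the first, with (\ref{eig}), gives $u\le C$. The bound on the second then gives $0\le2I-D^2w\le CI$. Since $\varphi\le0$, for every $x\in P$ we have
$$\log\sup_Mu\le w(0)\le w(x)+1\le C-A\varphi(x).$$

It remains to bound the measure of $P$ from below. Given $y\in B_{1/2}$, let $x$ maximize $w(x)-|x-y|^2$ over $\ov{B_1}$. Comparing with the origin,
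$$0\le w(0)-w(x)\le|y|^2-|x-y|^2 .$$
Thus $w(x)\ge w(0)-1$ and $|x-y|\le|y|<1/2$. In particular $x$ is an interior point, so $Dw(x)=2(x-y)$ and $D^2w(x)\le2I$. This shows that $x\in P$ and $y=x-\frac12Dw(x)$. Hence the image of $P$ under the map $x\mapsto x-\frac12Dw(x)$ contains $B_{1/2}$, and the area formula gives
$$|B_{1/2}|\le\int_P\det\bigl(I-\tfrac12D^2w\bigr)\,dx\le C|P| .$$
This proves the theorem.
\end{proof}

\section{Derivative estimates of $\ti g$}

Put $S=\frac14|\nabla\ti g|^2_{\ti g}$. In a frame as in (\ref{Lu}),
\begin{equation}\label{S}
S=\sum_{i,k,m}\frac{|\nabla_kh_{i\ov m}|^2}{\lambda_i\lambda_k\lambda_m},\qquad\text{so that}\qquad Q\ge S\min_i\lambda_i .
\end{equation}

\begin{theorem}\label{C1}
Let $(M,J,g)$ be a compact almost-Hermitian manifold, and let $\ti\omega$ be an almost-K\"ahler solution of (\ref{det}) with $u\le K$. Then $S$, and every derivative of $\ti\omega$, is bounded in terms of $g$, $J$, $F$, $K$ and the order of the derivative.
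\end{theorem}

We will use two linear interior estimates \cite[Theorem 9.11; Theorem 6.2 and Problem 6.1]{GT}. Suppose that $a^{ab}\partial_a\partial_b\psi=f$ on a Euclidean ball $B$, with $\psi$ smooth and $\Lambda^{-1}I\le(a^{ab})\le\Lambda I$, and let $B'$ be a smaller concentric ball. Then for $1<p<\infty$ and $k\ge0$,
\begin{align}
\|\psi\|_{W^{2,p}(B')}&\le C\bigl(\|\psi\|_{L^p(B)}+\|f\|_{L^p(B)}\bigr),\label{Lp}\\
\|\psi\|_{C^{k+2,1/2}(B')}&\le C\bigl(\|\psi\|_{C^0(B)}+\|f\|_{C^{k,1/2}(B)}\bigr).\label{schauder}
\end{align}
The constants depend on the dimension, the radii and $\Lambda$. In (\ref{Lp}) they also depend on $p$ and a modulus of continuity of the $a^{ab}$, and in (\ref{schauder}) on $k$ and the $C^{k,1/2}(B)$ norm of the $a^{ab}$.

\begin{lemma}\label{boot}
Let $g$, $J$, $F$ and an almost-K\"ahler solution $\ti\omega$ of (\ref{det}) be defined on $B_1\subset\mathbb R^{2n}$, and suppose that $u+S\le K$. Then for each $k$, the norm $\|\ti\omega\|_{C^k(B_{1/2})}$ is bounded in terms of $k$, $K$ and bounds on $B_1$ for $g$, $g^{-1}$, $J$, $F$ and finitely many of their derivatives.
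\end{lemma}

\begin{proof}
By (\ref{eig}) and the hypothesis, $\ti g$ and $\ti g^{-1}$ are bounded in $C^1$. Adding (\ref{sys}) to its Hermitian conjugate gives a formula for $\ti g^{ab}\nabla_a\nabla_b\ti g$. In coordinates, it says that each component $\ti g_{cd}$ satisfies a scalar equation
$$\ti g^{ab}\partial_a\partial_b\ti g_{cd}=f_{cd},$$
where $f_{cd}$ is a polynomial in $\ti g$, $\ti g^{-1}$ and $D\ti g$, with smooth coefficients controlled by $g$, $J$ and $F$. The right side is bounded. So (\ref{Lp}) with $p=4n$ and the embedding $W^{2,4n}\subset C^{1,1/2}$ bound $\ti g$ in $C^{1,1/2}$ on a smaller ball. A $C^{k+1,1/2}$ bound on $\ti g$ gives $C^{k,1/2}$ bounds on $\ti g^{ab}$ and $f_{cd}$, and (\ref{schauder}) then gives a $C^{k+2,1/2}$ bound on $\ti g$ on a slightly smaller ball. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{liouville}
Let $g$ and $J$ be the standard structures on $\mathbb C^n$, and let $\ti\omega$ be a K\"ahler form with $\det(h_{i\ov j})$ constant and $u$ bounded. Then $S$ does not attain a positive maximum.
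\end{lemma}

\begin{proof}
The metric $\ti g$ is K\"ahler and Ricci-flat. Let $\ti\nabla$ and $\ti R$ be its Levi-Civita connection and curvature. The tensor $\Xi=\ti\nabla-\nabla$ has components $\Xi^m_{ki}=h^{m\ov q}\partial_kh_{i\ov q}$. Its squared norm with respect to $h$ is $S$, and $\ti\nabla_{\ov l}\Xi^m_{ki}=\partial_{\ov l}\Xi^m_{ki}=-\ti R^m_{ik\ov l}$. By the second Bianchi identity,
$$h^{p\ov l}\ti\nabla_p\ti\nabla_{\ov l}\,\Xi^m_{ki}=-\ti\nabla_k\bigl(h^{p\ov l}\ti R^m_{ip\ov l}\bigr)=0 .$$
The commutator $h^{p\ov l}[\ti\nabla_p,\ti\nabla_{\ov l}]$ acts through the Ricci tensor, so $h^{p\ov l}\ti\nabla_{\ov l}\ti\nabla_p\Xi=0$ as well. Hence
$$LS=|\ti\nabla^{(1,0)}\Xi|_h^2+|\ti\nabla^{(0,1)}\Xi|_h^2\ge0 .$$

If $S$ attains a positive maximum, it is a positive constant by the strong maximum principle. Here $G=0$ and $E=0$, so (\ref{Lu}), (\ref{S}) and (\ref{eig}) give $Lu=Q\ge c_1$ for a constant $c_1>0$. For each $\varepsilon>0$ the function $u-\varepsilon|z|^2$ attains its maximum, and at that point $c_1\le Lu\le\varepsilon v$. Since $v$ is bounded, this is false for small $\varepsilon$.
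\end{proof}

\begin{proof}[Proof of Theorem \ref{C1}]
By Lemma \ref{boot} it is enough to bound $S$. If there is no bound, there are solutions $\ti\omega_\nu$ with $u_\nu\le K$, and points $x_\nu\to x_\infty$, such that
$$\rho_\nu^2:=S_\nu(x_\nu)=\max_MS_\nu\to\infty .$$
Identify a neighborhood of $x_\infty$ with an open subset of $\mathbb C^n$ in such a way that $g$ and $J$ are standard at $x_\infty$, and put $\tau_\nu(z)=x_\nu+z/\rho_\nu$. The data
$$\bigl(\rho_\nu^2\,\tau_\nu^*g,\ \ \tau_\nu^*J,\ \ \tau_\nu^*F\bigr)$$
converge, smoothly on compact subsets of $\mathbb C^n$, to the standard structures and the constant $F(x_\infty)$.

Multiplying $g$ and $\ti g$ by the same constant $\rho^2$ does not change $\nabla$ or the $\lambda_i$, and it divides $S$ by $\rho^2$. So the forms $\rho_\nu^2\,\tau_\nu^*\ti\omega_\nu$ are almost-K\"ahler solutions of (\ref{det}) for these data, with
\begin{equation}\label{resc}
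u\le K,\qquad S\le1,\qquad S(0)=1 .
\end{equation}
By Lemma \ref{boot}, applied on unit balls, a subsequence converges smoothly on compact sets. The limit is a closed $(1,1)$-form on $\mathbb C^n$, positive by (\ref{eig}). It has constant determinant and satisfies (\ref{resc}). This contradicts Lemma \ref{liouville}.
\end{proof}

The argument is unchanged if $(g,J,F)$ varies with $\nu$ and converges smoothly. It is also unchanged for quasi-K\"ahler forms, since (\ref{closed}) uses only the $(2,1)$ part of $d\ti\omega$, and a quasi-K\"ahler form on $\mathbb C^n$ is K\"ahler. This justifies the corresponding claims in Remark \ref{rem}.

\section{Proof of Theorem 1}

On the set given by Theorem \ref{C0} we have $e^{-\alpha\varphi}\ge(C^{-1}\sup_Mu)^{\alpha/A}$. Integrating over this set against the fixed volume form $\Omega^n$ gives
$$\sup_Mu\le C'\,I_\alpha(\varphi)^{A/\alpha},$$
with $C'$ depending only on $\Omega$, $J$, $\sigma$ and $\alpha$. The lower bound for $\ti g$ now follows from (\ref{eig}), and the $C^k$ bounds follow from Theorem \ref{C1}. \qed

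\section{Proof of Theorem 2}

By (\ref{eig}) and Theorem \ref{C1}, we only have to bound $u$. We first identify the curvature term in (\ref{Lu}). The first Bianchi identity \cite[Chapter III, Theorem 5.3]{KN} states that the cyclic sum of $R(X,Y)Z$ equals that of $T(T(X,Y),Z)+(\nabla_XT)(Y,Z)$. For $(X,Y,Z)=(e_k,\ov{e_l},e_i)$, its $(1,0)$ part is
$$R^m_{ik\ov l}-R^m_{ki\ov l}=4\ov{N^r_{\ov i\,\ov k}}N^m_{\ov r\,\ov l}+\nabla_{\ov l}T^m_{ik}.$$
Hence $G^m_{ik\ov l}=R^m_{ik\ov l}+4\ov{N^r_{\ov k\,\ov i}}N^m_{\ov r\,\ov l}$. For fixed $i$ and $k$ the number $R^i_{ik\ov k}$ is real, so $G^i_{ik\ov k}=\ov{\cur_{i\ov ik\ov k}}\ge0$. Thus (\ref{Lu}) gives
$$Lu\ge-C,$$
where from now on $C$ depends only on $\Omega$, $J$ and $\sigma$.

We finish with the iteration of \cite[section 6]{TWY}. Since $\ti g\le ug$, we have $|du|_g^2\le u|du|^2_{\ti g}$. For $p\ge1/n$, Lemma \ref{lap} and (\ref{CY}) give
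$$\int_M|du^{p/2}|_g^2\,\sigma\le\frac{p^2}4\int_Mu^{p-1}|du|^2_{\ti g}\,\sigma=-\frac p2\int_Mu^p\,Lu\,\sigma\le Cp\int_Mu^p\,\sigma .$$
Put $\gamma=1+1/n$ and $\|u\|_p=(\int_Mu^p\sigma)^{1/p}$. The Sobolev embedding $W^{1,2}\subset L^{2\gamma}$ for the fixed metric $g$ yields
$$\|u\|_{\gamma p}\le(Cp)^{1/p}\|u\|_p .$$
Iterating over $p=\gamma^j/n$ for $j=0,1,2,\dots$, we obtain $\sup_Mu\le C\|u\|_{1/n}$. Finally, $u^{1/n}\le C(1+v)$ by (\ref{eig}), and $\int_Mv\,\sigma=n\int_M\sigma$ by (\ref{Lphi}). So $\|u\|_{1/n}\le C$, and the theorem follows. \qed

\begin{thebibliography}{TWWY}

\bibitem[Bl]{Bl} Z. B{\l}ocki, \emph{On uniform estimate in Calabi-Yau theorem}, Sci. China Ser. A {\bf 48} (2005), suppl., 244--247.

\bibitem[Ca1]{Ca1} E. Calabi, \emph{On K\"ahler manifolds with vanishing canonical class}, in Algebraic geometry and topology, Princeton Univ. Press, 1957, 78--89.

\bibitem[Ca2]{Ca2} E. Calabi, \emph{Improper affine hyperspheres of convex type and a generalization of a theorem by K. J\"orgens}, Michigan Math. J. {\bf 5} (1958), 105--126.

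\bibitem[CW]{CW} X. Chen and Y. Wang, \emph{$C^{2,\alpha}$-estimate for Monge-Amp\`ere equations with H\"older-continuous right hand side}, Ann. Global Anal. Geom. {\bf 49} (2016), 195--204.

\bibitem[D]{D} S. K. Donaldson, \emph{Two-forms on four-manifolds and elliptic equations}, in Inspired by S. S. Chern, World Scientific, 2006, 153--172.

\bibitem[Ga]{Ga} P. Gauduchon, \emph{Hermitian connections and Dirac operators}, Boll. Un. Mat. Ital. B (7) {\bf 11} (1997), suppl., 257--288.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[GP]{GP} B. Guo and D. H. Phong, \emph{Auxiliary Monge-Amp\`ere equations in geometric analysis}, arXiv:2210.13308.

\bibitem[GPT]{GPT} B. Guo, D. H. Phong and F. Tong, \emph{A new gradient estimate for the complex Monge-Amp\`ere equation}, Math. Ann. {\bf 388} (2024).

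\bibitem[HT]{HT} H.-J. Hein and V. Tosatti, \emph{Higher-order estimates for collapsing Calabi-Yau metrics}, arXiv:1803.06697.

\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry, Vol. I}, Interscience, 1963.

\bibitem[OA]{OA} OpenAI, \emph{Taming implies compatibility on four-manifolds}, preprint, September 2026, github.com/openai/math.

\bibitem[PSS]{PSS} D. H. Phong, N. Sesum and J. Sturm, \emph{Multiplier ideal sheaves and the K\"ahler-Ricci flow}, Comm. Anal. Geom. {\bf 15} (2007), 613--632.

\bibitem[RS]{RS} D. Riebesehl and F. Schulz, \emph{A priori estimates and a Liouville theorem for complex Monge-Amp\`ere equations}, Math. Z. {\bf 186} (1984), 57--66.

\bibitem[Sa]{Sa} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations {\bf 32} (2007), 557--578.

\bibitem[Sz]{Sz} G. Sz\'ekelyhidi, \emph{Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. {\bf 109} (2018), 337--378.

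\bibitem[To]{To} V. Tosatti, \emph{A Cheng-Yau type estimate for the symplectic Calabi-Yau equation}, arXiv:2411.06234.

\bibitem[TWWY]{TWWY} V. Tosatti, Y. Wang, B. Weinkove and X. Yang, \emph{$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry}, arXiv:1402.0554.

\bibitem[TW]{TW} V. Tosatti and B. Weinkove, \emph{The Aleksandrov-Bakelman-Pucci estimate and the Calabi-Yau equation}, arXiv:1607.02621.

\bibitem[TWY]{TWY} V. Tosatti, B. Weinkove and S.-T. Yau, \emph{Taming symplectic forms and the Calabi-Yau equation}, Proc. London Math. Soc. {\bf 97} (2008), 401--424.

\bibitem[We]{We} B. Weinkove, \emph{The Calabi-Yau equation on almost-K\"ahler four-manifolds}, J. Differential Geom. {\bf 76} (2007), 317--349.

\bibitem[Ya]{Ya} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. {\bf 31} (1978), 339--411.

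\end{thebibliography}

\end{document}
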